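\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Vir}{\mathfrak{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tl}{\mathtt{l}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A gap in the growth of Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated Virasoro module grows either polynomially or like $\exp(\sqrt n)$, and that polynomial growth is impossible at nonzero central charge. We establish the same gap for affine Kac--Moody algebras and for all simple graded Lie algebras of polynomial growth.
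\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

We work over $\CC$, put $\NN=\{1,2,\dots\}$ and write $U(\fg)$ for the enveloping algebra of a Lie algebra $\fg$. The {\em Virasoro algebra} $\Vir$ has a basis formed by a central element $\tc$ and elements $\tl_i$, $i\in\ZZ$, subject to
\begin{displaymath}
[\tl_i,\tl_j]=(j-i)\tl_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\tc .
\end{displaymath}
Its positive part $\fn$ is the span of the $\tl_i$ with $i\geq1$. For $\theta\in\CC$ put $U_\theta:=U(\Vir)/(\tc-\theta)$.

Simple weight $\Vir$-modules with finite dimensional weight spaces are classified in \cite{Ma1}. Beyond them there is a long list of constructions. Mazorchuk and Wiesner \cite{MW} obtained simple modules by induction from codimension one subalgebras of $\fn$, and their family was extended in \cite{TZ,OW}; see also \cite{MZ,LZ,Ph}. The modules in this list come in two sizes. Some, such as those restricted from a Weyl algebra, grow polynomially. Others, such as Verma modules and the modules of \cite{MW}, grow like the partition function. We show that no other size is possible, with no assumption on weights, on local finiteness or on the way the module is constructed.

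Let $\fg$ be a Lie algebra with a fixed finite set of generators, and let $F^n\subseteq U(\fg)$ be the span of all products of at most $n$ generators. For a vector $v$ in a $\fg$-module set $\gamma_v(n):=\dim F^nv$. For a module $M$ generated by $v_1,\dots,v_r$ set $\gamma_M(n):=\dim\sum_iF^nv_i$. The module has {\em polynomial growth} if $\gamma_M$ is bounded by a polynomial. For $\Vir$ we use the generators $\tl_{\pm1},\tl_{\pm2}$. In this case the PBW Theorem and the usual estimate for the number of partitions give $\gamma_M(n)\leq\exp(O(\sqrt n))$ for every $M$. Our first theorem says that this bound is attained unless the growth is polynomial.

\begin{theorem}\label{thm1}
Let $M$ be a nonzero finitely generated $\Vir$-module on which $\tc$ acts as a scalar $\theta$, for example a simple module. Then exactly one of the following holds.
\begin{enumerate}[$($a$)$]
\item The module $M$ has polynomial growth, $\theta=0$, and $M$ is not faithful over $U_\theta$.
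\item We have $\gamma_M(n)\geq 2^{\lfloor\sqrt n/300\rfloor}$ for all $n\in\NN$, and $M$ is faithful over $U_\theta$.
\end{enumerate}
\end{theorem}

For $\theta\neq0$ this is an analogue of Bernstein's inequality for Weyl algebras: all nonzero modules obey one lower bound. The gap is not special to $\Vir$, and a single value of the growth function can detect it. Recall that a {\em simple graded Lie algebra of polynomial growth} is a nonabelian $\ZZ$-graded Lie algebra $\fg$ without proper nonzero graded ideals such that $\dim\fg_n$ is bounded by a polynomial in $|n|$.

\begin{theorem}\label{thm2}
Let $\fg$ be $\Vir$, $\fn$, an affine Kac--Moody algebra, or a simple graded Lie algebra of polynomial growth, with a fixed finite set of generators. There is $C\in\NN$ with the following property. If a vector $v$ in any $\fg$-module satisfies
\begin{displaymath}
\gamma_v(Ck^2)<2^k\quad\text{ for at least one }k\in\NN,
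\end{displaymath}
then $U(\fg)v$ has polynomial growth. For $\Vir$ one can take $C=300^2$.
\end{theorem}

Theorem~\ref{thm2} is an analogue for modules of Grigorchuk's gap conjecture for groups \cite{Gr}, in a finitary form like that of \cite{ST}.

The closest earlier results concern two-sided ideals. Iyudu and Sierra proved that every proper quotient algebra of $U_\theta$ has polynomial growth \cite[Theorem~1.2]{IS}. We use this only for the faithfulness claim in Theorem~\ref{thm1}(b). Pham and Tan proved that $U_\theta$ is simple for $\theta\neq0$ \cite{PT}, and affine algebras are treated in \cite{BS}. Building on \cite{FKK}, Petukhov showed that every nonzero ideal of $U_0$ contains an ideal defined by a power of a Vandermonde determinant \cite{Pe}; see also \cite{PS} for loop algebras. Our theorems are about arbitrary left ideals, which need not be stable under the adjoint action and, by \cite{SW}, need not be finitely generated. We use the Vandermonde elements of \cite{FKK,Pe}. The main new step is Proposition~\ref{prop:global}, which shows that a left ideal containing a certain finite set of these elements contains an entire infinite family of them.

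In Section~\ref{s2} we isolate the properties of $\fn$ that we need, and in Section~\ref{s3} we introduce the Vandermonde elements. The proof of Theorem~\ref{thm2} then has three steps. Slow growth at one scale forces finitely many of these elements to kill $v$ (Section~\ref{s4}). These relations imply infinitely many others (Section~\ref{s5}), and the latter force polynomial growth (Section~\ref{s6}). Theorem~\ref{thm1} is deduced in Section~\ref{s7}.

\section{Admissible Lie algebras}\label{s2}

Let $A$ be a polynomial algebra in $d\geq1$ variables of positive degrees. We call these variables {\em coordinates}. Let $\fp=\bigoplus_{n\geq1}\fp_n$ be a graded Lie algebra which is also a graded $A$-module. For a coordinate $w$ and $a,b\in\fp$ set
\begin{displaymath}
a\circ_wb:=[a,wb]-[wa,b].
\end{displaymath}
We call $\fp$ {\em admissible} if there is a finite dimensional graded subspace $V$ with $AV=\fp$ such that every coordinate $t$ satisfies the following conditions.
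\begin{itemize}
\item[(A1)] The product $\circ_t$ is $\CC[t]$-bilinear.
\item[(A2)] There is a product $\circ$, equal either to the Lie bracket or to $\circ_w$ for some coordinate $w$, which is $\CC[t]$-bilinear and satisfies $t^3\fp\subseteq\fp\circ V$.
\end{itemize}
Condition (A1) implies
\begin{equation}\label{eq:local}
[t^2a,b]-2[ta,tb]+[a,t^2b]=0.
\end{equation}
Condition (A2) implies that $[\fp,\fp]$ has finite codimension. Hence the Lie algebra $\fp$ is generated by finitely many homogeneous elements.

The basic example is $\fp=\fn$, with $A=\CC[t]$, $t\,\tl_i=\tl_{i+1}$ and $V=\CC\tl_1$. Both conditions follow from $\tl_i\circ_t\tl_j=2\tl_{i+j+1}$. Only this example is needed for Theorem~\ref{thm1}.

\begin{lemma}\label{lem:cover}
Every Lie algebra $\fg$ in Theorem~\ref{thm2} has a $\ZZ$-grading for which
\begin{displaymath}
\fg=\mathfrak{f}+\varphi_1(\fp^1)+\dots+\varphi_l(\fp^l),
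\end{displaymath}
where $\mathfrak{f}$ is a finite dimensional graded subspace, the $\fp^j$ are admissible, and each $\varphi_j$ is a Lie algebra homomorphism which either preserves all degrees or changes all their signs. In particular, $\fg$ is finitely generated.
\end{lemma}

\begin{proof}
By Mathieu's classification \cite{Ma2}, a simple graded Lie algebra of polynomial growth is finite dimensional, or is isomorphic to $\Vir/\CC\tc$, to a possibly twisted loop algebra, or to an algebra of polynomial vector fields of Cartan type $W$, $S$, $H$ or $K$. The finite dimensional case is trivial. For $\Vir$ and $\Vir/\CC\tc$ we use $\fn$ and its image under the automorphism $\tl_i\mapsto-\tl_{-i}$, $\tc\mapsto-\tc$.

A loop algebra or an affine algebra is the sum of its finite dimensional component of degree zero and two subalgebras of the form $\fp=\bigoplus_{j\geq1}\fs_j\otimes u^j$. Here the $\fs_j$, $j\in\ZZ/r\ZZ$, are the eigenspaces of a diagram automorphism of order $r$ of a simple finite dimensional Lie algebra, and $[\fs_j,\fs_0]=\fs_j$, see \cite[Chapters~7 and~8]{Ka}. Put $t=u^r$ and $A=\CC[t]$. The bracket is $A$-bilinear, $\circ_t=0$ and $t\fp=[\fp,\fs_0\otimes t]$, so $\fp$ is admissible.

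For Cartan types we use the standard grading, in which the part of nonpositive degree is finite dimensional. Write $A_{\geq j}$ for the sum of the components of $A$ of degree at least $j$. The positive part of $W_d$ is the sum of the subalgebras $A_{\geq2}\partial_i$, where $A=\CC[x_1,\dots,x_d]$. On such a subalgebra $\circ_{x_j}=0$ for $j\neq i$, and $f\partial_i\circ_{x_i}g\partial_i=2fg\partial_i$. So it is admissible, with $\circ=\circ_{x_i}$ for every coordinate.

For the other types let $A$ have coordinates $x_1,y_1,\dots,x_r,y_r$ of degree one, where $r\geq1$, and further coordinates as follows. In the {\em Poisson case} there may be additional coordinates of degree one, and
\begin{displaymath}
[f,g]=\sum_i\big(\delta_if\,\partial_{y_i}g-\partial_{y_i}f\,\delta_ig\big),\qquad \delta_i=\partial_{x_i}.
\end{displaymath}
In the {\em contact case} there is one additional coordinate $u$, of degree two. We then take $\delta_i=\partial_{x_i}+y_i\partial_u$ and add $f\partial_ug-g\partial_uf$ to the bracket. In both cases let $\fp=A_{\geq3}$, with degrees lowered by two. We have
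\begin{displaymath}
f\circ_{x_i}g=-\partial_{y_i}(fg),\qquad f\circ_{y_i}g=\delta_i(fg).
\end{displaymath}
In the contact case $f\circ_ug=(2-\sum_iy_i\partial_{y_i})(fg)$, and in the Poisson case $\circ_t=0$ for the additional coordinates. This gives (A1).

For (A2) take $w=t$ if $t$ is one of the $x_i,y_i$, and $w=x_1$ otherwise. Then $f\circ_wg=\partial(fg)$, where $\partial$ is a surjective derivation of $A$ of degree $-1$ with $\partial t=0$. (In the contact case $\delta_i$ becomes a partial derivative when $u$ is replaced by $u-x_iy_i$.) Thus $\circ_w$ is $\CC[t]$-bilinear and $\fp\circ_wt^3\supseteq t^3\fp$. So $\fp$ is admissible.

In type $K$ the positive part is the contact algebra $\fp$. In type $H$ it is the image of a Poisson algebra $\fp$. In type $S$ it is spanned by the fields $(\partial_if)\partial_j-(\partial_jf)\partial_i$ with $f\in A_{\geq3}$, so it is a sum of such images, one for each pair $i<j$.
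\end{proof}

\section{Vandermonde elements}\label{s3}

In Sections~\ref{s3}--\ref{s5} we fix an admissible $\fp$. The algebra $U:=U(\fp)$ is graded. We write $U_+$ for its part of positive degree and $U_{\leq n}$ for its part of degree at most $n$.

Let $X$ be a finite linearly ordered set, whose elements we call {\em places}. The algebra $A(X):=A^{\otimes X}$ has one variable $t_x$ for each coordinate $t$ and each $x\in X$. It acts on $\fp^{\otimes X}$, and $\fp^{\otimes X}=A(X)V^{\otimes X}$. Multiplying the tensor factors in the given order defines a map $\pi:\fp^{\otimes X}\to U$. For another order $\prec$ on $X$ we denote the corresponding map by $\pi_\prec$. For $h\in A(X)$ set
\begin{displaymath}
\langle h\rangle:=\pi(hV^{\otimes X})\subseteq U.
\end{displaymath}
For example, if $\fp=\fn$, then $\langle t_1^{e_1}\cdots t_k^{e_k}\rangle=\CC\,\tl_{e_1+1}\cdots\tl_{e_k+1}$. Clearly $\langle h+h'\rangle\subseteq\langle h\rangle+\langle h'\rangle$.

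Let $\deg_xh$ be the ordinary total degree of $h$ in the variables of the place $x$, each variable counting as one. The {\em height} of $h$ is $\max_x\deg_xh$.

Two places $x,y$ are {\em separated} in $h$ if $(t_x-t_y)^2$ divides $h$ for some coordinate $t$. By \eqref{eq:local}, swapping two adjacent separated places in the order does not change $\pi(h\xi)$, for any $\xi\in\fp^{\otimes X}$. Consequently:
\begin{equation}\label{eq:swap}
\begin{gathered}
\pi_\prec(h\xi)=\pi_{\prec'}(h\xi)\ \text{ if the orders $\prec$ and $\prec'$ differ}\\
\text{only on pairs of places which are separated in $h$.}
\end{gathered}
\end{equation}
This is the usual locality of currents; compare \cite[Lemma~2.1]{Pe}.

For $Y\subseteq X$ and a coordinate $t$ put
\begin{displaymath}
D_t(Y):=\prod_{x,y\in Y,\ x<y}(t_y-t_x),\qquad \Delta_t(Y):=D_t(Y)\prod_{y\in Y}t_y .
\end{displaymath}
We write $A(k)$, $D_t(k)$ and $\Delta_t(k)$ when the set is $\{1,\dots,k\}$. Let $K_t(k,N)$ be the sum of all $\langle h\rangle$ with $h\in A(k)$ divisible by $\Delta_t(k)^N$. Let $K_t(k,N;L)$ be the same sum restricted to $h$ of height at most $L$. These are graded subspaces of $U$, and the second is finite dimensional.

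\begin{lemma}\label{lem:shift}
Let $Y\subseteq X$ and $h\in A(X)$. Assume that each $y\in Y$ is separated in $h$ from every later place of $X\setminus Y$.
\begin{enumerate}[$($a$)$]
\item If $h=gh_1$ with $g\in A(Y)$, then $\langle h\rangle\subseteq\sum U\langle gh'\rangle$, where $h'$ runs through the monomials of $A(Y)$ with $\deg_yh'\leq\deg_yh_1$ for all $y\in Y$.
\item If $\Delta_t(Y)^N$ divides $h$ and $\deg_yh\leq L$ for all $y\in Y$, then $\langle h\rangle\subseteq UK_t(|Y|,N;L)$.
\end{enumerate}
If $Y\neq X$, then $U$ may be replaced by $U_+$ in both claims.
\end{lemma}

\begin{proof}
Use \eqref{eq:swap} to move $Y$ to the end of $X$, and expand $h_1$ into monomials. This gives (a), and (b) is the case $g=\Delta_t(Y)^N$.
\end{proof}

Next we split each place into several. Fix a coordinate $t$, a product $\circ$ as in (A2), and integers $k\geq1$ and $p\geq2$. Order $X=\{1,\dots,k\}\times\{1,\dots,p\}$ lexicographically, and call the subsets $\{i\}\times\{1,\dots,p\}$ {\em blocks}. Set
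\begin{equation}\label{eq:Q}
Q:=\prod_{x\in X}t_x\prod_{\substack{x<y\text{ in}\\ \text{different blocks}}}(t_y-t_x).
\end{equation}
The height of $Q$ is at most $pk$. Put $\omega:=1$ if $\circ$ is the bracket, and $\omega:=\prod_i\prod_{j\geq2}(w_{(i,j)}-w_{(i,1)})$ if $\circ=\circ_w$.

Let $\mu:\fp^{\otimes X}\to\fp^{\otimes k}$ be the map which takes the product $(\cdots(a_1\circ a_2)\circ\cdots)\circ a_p$ in each block. If $g$ is a polynomial in the $t_x$, then $\mu(g\xi)=\overline{g}\,\mu(\xi)$, where $\overline g$ is obtained by the substitution $t_{(i,j)}\mapsto t_i$. Note that
\begin{equation}\label{eq:Qbar}
\Delta_t(k)^{p^2}=\overline{Q}\cdot(t_1\cdots t_k)^{p(p-1)}.
\end{equation}

The next lemma is in the spirit of the identity of Billig and Futorny \cite{BF} which expresses a differentiator of high order through products of differentiators of lower order.

\begin{lemma}\label{lem:split}
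With this notation the following holds.
\begin{enumerate}[$($a$)$]
\item For $\xi\in\fp^{\otimes X}$ we have $\pi(\mu(\xi))=\sum_\prec\pm\pi_\prec(\omega\xi)$, where each order $\prec$ in the sum is obtained by permuting places inside the blocks.
\item For $N\geq2$ we have $K_t(k,p^2N)\subseteq\sum_{h\in A(X)}\langle Q^Nh\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor $\mu(\xi)$ is obtained from $\omega\xi$ by taking the iterated bracket in each block. For $\circ=\circ_w$ this follows by induction on $p$, since (A1) gives $w(a\circ b)=(wa)\circ b$. Expanding the brackets in $U$ proves (a).

By (A2), the span of the $p$-fold products contains $t^{3(p-1)}\fp$. Since $pN\geq3$, formula \eqref{eq:Qbar} shows that every element of $\Delta_t(k)^{p^2N}\fp^{\otimes k}$ has the form $\mu(Q^N\xi)$. Apply (a), and in each summand rename the places so that $\prec$ becomes the original order. This does not change $Q$, and (b) follows.
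\end{proof}

\section{From slow growth to relations of bounded height}\label{s4}

\begin{proposition}\label{prop:local}
Put $\rho:=\dim V$ and $B:=2^{5\rho+2}$. Let $k,\lambda\in\NN$ and $m:=Bk$. Let $n$ be such that
\begin{equation}\label{eq:n}
\langle h\rangle\subseteq U_{\leq n}\ \text{ for all $h\in A(k)$ of height at most $(\lambda+2)m$.}
\end{equation}
If a vector $v$ in a $\fp$-module satisfies $\dim U_{\leq2n}v<2^k$, then $K_t(m,9;\lambda m)v=0$ for every coordinate $t$.
\end{proposition}

For fixed $\fp$ and $\lambda$, condition \eqref{eq:n} holds when $n$ is a suitable constant times $k^2$.

\begin{proof}
Fix $t$ and a product $\circ$ as in (A2), and write $\Delta:=\Delta_t(k)$.

{\em Step 1. We find one relation by counting dimensions.} The count is modelled on Joseph's proof of Bernstein's inequality, see \cite[Chapter~8]{KL}. Let $E\subseteq\fp$ be the sum of the spaces $t^eV$ and, if $\circ=\circ_w$, also of the spaces $t^ewV$, for $0\leq e\leq 2k-2$. Then $\dim E\leq4\rho k$, so
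\begin{displaymath}
\dim S^kE\leq 2^{\dim E+k}\leq 2^{5\rho k}.
\end{displaymath}
Let $\Lambda$ be the space of symmetric polynomials in $t_1,\dots,t_k$ of degree at most $m-k$ in each variable. Then $\dim\Lambda=\binom mk\geq B^k$.

For $f\in\Lambda$ and $\eta\in E^{\otimes k}$, the element $\pi(\Delta^2f\eta)$ lies in $U_{\leq n}$ by \eqref{eq:n}. The polynomial $\Delta^2f$ is symmetric, and any two places are separated in it. By \eqref{eq:swap}, this element depends only on the image of $\eta$ in $S^kE$. We obtain a linear map
\begin{displaymath}
\Lambda\longrightarrow\mathrm{Hom}\big(S^kE\otimes U_{\leq n}v,\ U_{\leq2n}v\big).
\end{displaymath}
Its target has dimension less than $2^{5\rho k}4^k=B^k$. So there is a nonzero $f\in\Lambda$ such that
\begin{equation}\label{eq:step1}
\pi(\Delta^2f\eta)\,U_{\leq n}v=0\quad\text{ for all }\eta\in E^{\otimes k}.
\end{equation}

{\em Step 2. We enlarge the set of multipliers.} We claim that
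\begin{equation}\label{eq:step2}
\langle\Delta^8fh\rangle v=0
\end{equation}
for every monomial $h\in A(k)$ of height at most $(\lambda+1)m$.

Use the notation of Lemma~\ref{lem:split} with $p=2$. Let $Y$ be the set of the places $(i,2)$, and let $f_Y$ be $f$ written in the variables $t_y$, $y\in Y$. Take a homogeneous $\zeta\in V^{\otimes k}$. By (A2),
\begin{displaymath}
(t_1\cdots t_k)^4h\zeta=\mu(\xi)\quad\text{ for some homogeneous }\xi\in(\fp\otimes V)^{\otimes k}.
\end{displaymath}
Then $\mu(Q^2\xi)=\Delta^8h\zeta$ by \eqref{eq:Qbar}. The tensor $\omega Q^2\xi$ has the same degree as $\Delta^8h\zeta$. We may assume that this degree is at most $n$: condition \eqref{eq:n} is to be read, here and in its applications, as the bound $n$ on the degrees of the tensors in $hV^{\otimes k}$ for all $h$ of the stated height, and $\Delta^8h$ has height at most $(\lambda+2)m$. Lemma~\ref{lem:split}(a) gives
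\begin{displaymath}
\pi(\Delta^8fh\zeta)=\pi\big(\mu(Q^2f_Y\xi)\big)=\sum_\prec\pm\pi_\prec(\omega Q^2f_Y\xi).
\end{displaymath}
Places in different blocks are separated in $Q^2$. By \eqref{eq:swap} we may therefore replace $\prec$ by the following order: first those $(i,1)$ for which $(i,1)\prec(i,2)$, then $Y$, then the remaining $(i,1)$.

Write $\omega Q^2=\Delta_t(Y)^2g$. In each monomial of $g$, the factor at a place $y\in Y$ is $t_y^e$ or $t_y^ew_y$ with $e\leq2k-2$. So $g\xi\in(\fp\otimes E)^{\otimes k}$, and $g\xi$ has degree at most $n$. Hence every summand above is a sum of products $u'\,\pi(\Delta^2f\eta)\,u''$ with $u'\in U$, $\eta\in E^{\otimes k}$ and $u''\in U_{\leq n}$. These kill $v$ by \eqref{eq:step1}, which proves \eqref{eq:step2}.

{\em Step 3. We replace $f$ by a Vandermonde determinant.} This is a quantitative form of an observation of Nagpal and Snowden \cite{NS}, which is used in a similar way in \cite[Section~3]{Pe}. The polynomial $fD_t(k)$ is nonzero, alternating, and of degree less than $m$ in each variable. Choose a monomial $t_1^{e_1}\cdots t_k^{e_k}$ occurring in it, with coefficient $\alpha\neq0$. Its exponents are distinct. Let $e_{k+1},\dots,e_m$ be the remaining elements of $\{0,\dots,m-1\}$, and put $q:=D_t(k)\,t_{k+1}^{e_{k+1}}\cdots t_m^{e_m}$.

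Exactly $k!$ monomials of $fq$ have pairwise distinct exponents, namely those obtained by permuting $e_1,\dots,e_k$. Since $fD_t(k)$ is alternating, this gives
\begin{displaymath}
\sum_{\sigma\in S_m}\mathrm{sgn}(\sigma)\,\sigma(f)\sigma(q)=\pm\,k!\,\alpha\,D_t(m).
\end{displaymath}
Let $h\in A(m)$ be divisible by $\Delta_t(m)^9$ and have height at most $\lambda m$. By the last formula, $h$ is a linear combination of the polynomials $\sigma(f)h_\sigma$, where $h_\sigma:=\sigma(q)h/D_t(m)$. Each $h_\sigma$ is divisible by $\Delta_t(m)^8$ and has height at most $(\lambda+1)m$. Apply Lemma~\ref{lem:shift}(a) to $\sigma(f)h_\sigma$, with $Y=\{\sigma(1),\dots,\sigma(k)\}$ and $g=\Delta_t(Y)^8\sigma(f)$. By \eqref{eq:step2} we get $\langle\sigma(f)h_\sigma\rangle v=0$. Hence $\langle h\rangle v=0$.
\end{proof}

\section{Removing the bound on the height}\label{s5}

We need two facts about division with remainder.

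\begin{lemma}\label{lem:block}
Every element of $A(p)$ is a sum of polynomials $g$ of the following two kinds:
\begin{enumerate}[$($i$)$]
\item some place $j$ is separated in $g$ from all later places and satisfies $\deg_jg\leq2dp$;
\item any two places are separated in $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=1$ condition (ii) is empty. Let $p>1$, and for each coordinate $t$ put $q_t:=\prod_{i<p}(t_p-t_i)^2$. This polynomial is monic in $t_p$ and involves no other coordinate. Dividing by all the $q_t$, we write a given polynomial as $g_0+\sum_tq_tg_t$ with $\deg_pg_0\leq2dp$. The remainder $g_0$ is of the first kind, with $j=p$.

By induction, $g_t$ is a sum of products $g'g''$, where $g'\in A(p-1)$ is of one of the two kinds and $g''$ involves only the place $p$. Then $q_tg'g''$ is of the same kind as $g'$. Indeed, $q_t$ separates $p$ from all other places and adds only $2$ to $\deg_j$ for $j<p$.
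\end{proof}

\begin{lemma}\label{lem:divide}
Let $Z$ be a finite set of places, $t$ a coordinate and $N\in\NN$. Every element of $\CC[t_z:z\in Z]$ can be written as $\sum_{S\subseteq Z}g_S$, where $g_S\in\CC[t_z:z\in Z]$ is divisible by $\Delta_t(S)^N$ and $\deg_zg_S\leq N|Z|$ for all $z\in Z\setminus S$.
\end{lemma}

\begin{proof}
We use induction on $|Z|$, the empty set being trivial. Let $Z=Z'\sqcup\{y\}$. By induction it is enough to treat a product $g_St_y^e$, where $S\subseteq Z'$ and $g_S$ is as in the statement for $Z'$. Divide $t_y^e$ by
\begin{displaymath}
q:=t_y^N\prod_{z\in S}(t_y-t_z)^N .
\end{displaymath}
We get $t_y^e=qh+h'$, where $h$ and $h'$ involve only the places of $S\cup\{y\}$ and $\deg_yh'\leq N|Z|$. Then $g_Sqh$ has the required form for $S\cup\{y\}$, and $g_Sh'$ has the required form for $S$.
\end{proof}

From now on put
\begin{equation}\label{eq:constants}
p:=2d,\qquad N:=9p^2,\qquad \lambda:=36p+2dp+3dNp.
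\end{equation}
It is essential that these numbers do not depend on $m$.

\begin{proposition}\label{prop:global}
Let $m\in\NN$, and let $J$ be the left ideal of $U$ generated by the spaces $K_s(m,9;\lambda m)$, where $s$ runs through all coordinates. Then $K_t(4m,N)\subseteq J$ for every coordinate $t$.
\end{proposition}

\begin{proof}
Put $K:=\sum_sK_s(4m,N)$. We will show that
\begin{equation}\label{eq:nakayama}
K\subseteq J+U_+K.
\end{equation}
Both $K$ and $J$ are graded, so $K\subseteq J$ then follows by induction on the degree.

Fix $t$, and apply Lemma~\ref{lem:split}(b) with $4m$ blocks of size $p$. It remains to prove that $\langle Q^9h\rangle\subseteq J+U_+K$ for all $h\in A(X)$. We use three properties of $Q^9$. Its height is at most $36pm$. Places in different blocks are separated in it. It is divisible by $\Delta_t(Y)^9$ whenever $Y$ meets each block at most once.

By Lemma~\ref{lem:block} we may assume that $h$ is a product of $4m$ polynomials, one in the variables of each block, and that each of these is of the first or of the second kind.

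{\em Case 1: at least $m$ factors are of the first kind.} Choose $m$ of them, and let $Y$ consist of their distinguished places. Each $y\in Y$ is separated in $Q^9h$ from all later places, and
\begin{displaymath}
\deg_y(Q^9h)\leq36pm+2dp\leq\lambda m.
\end{displaymath}
Lemma~\ref{lem:shift}(b) gives $\langle Q^9h\rangle\subseteq J$.

{\em Case 2: at least $3m$ factors are of the second kind.} Let $Z$ be the union of $3m$ of the corresponding blocks, so that $|Z|=3pm$. Write $h=gh_1$, where $g$ is the product of one square $(s_x-s_y)^2$ for each pair of places $x,y$ in a common block of $Z$. The coordinate $s$ may depend on the pair. The height of $g$ is at most $2p$, and every place of $Z$ is separated in $Q^9g$ from all other places of $X$.

We show that $\langle Q^9gh_1\rangle\subseteq J+U_+K$ for arbitrary $h_1$. Expand $h_1$ into monomials, and apply Lemma~\ref{lem:divide} to the variables $s_z$, $z\in Z$, separately for each coordinate $s$. This reduces us to the case where there are subsets $S_s\subseteq Z$ such that each $\Delta_s(S_s)^N$ divides $h_1$, and
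\begin{displaymath}
\deg_zh_1\leq dN|Z|=3dNpm\quad\text{ for all }z\in Z\setminus\textstyle\bigcup_sS_s.
\end{displaymath}

Suppose that some $S_s$ contains a subset $Y$ with $4m$ elements. As $|X|=4pm$, we have $Y\neq X$. Lemma~\ref{lem:shift}(b) gives $\langle Q^9gh_1\rangle\subseteq U_+K_s(4m,N)$.

Otherwise $\bigcup_sS_s$ has fewer than $4dm=2pm$ elements. Its complement in $Z$ then has more than $pm$ elements, so it contains a set $Y$ of $m$ places from different blocks. For $y\in Y$ we have
\begin{displaymath}
\deg_y(Q^9gh_1)\leq36pm+2p+3dNpm\leq\lambda m.
\end{displaymath}
Lemma~\ref{lem:shift}(b) now gives $\langle Q^9gh_1\rangle\subseteq J$. This proves \eqref{eq:nakayama}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s6}

Write $\fg$ as in Lemma~\ref{lem:cover}, and let each $\fp^j$ act on the module through $\varphi_j$. Since $\fp^j$ is generated by finitely many elements of positive degree, there is $C_1\in\NN$ such that $\varphi_j(U(\fp^j)_{\leq n})\subseteq F^{C_1n}$ for all $j$ and $n$.

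For each $j$ take $\lambda$ from \eqref{eq:constants}. If $h\in A(k)$ has height at most $(\lambda+2)Bk$, then all tensors in $hV^{\otimes k}$ have degree at most $C_2k^2$, where $C_2\in\NN$ is independent of $j$ and $k$. Put $C:=2C_1C_2$.

For $\Vir$ both admissible algebras are $\fn$. Here $C_1=1$, $d=\rho=1$, $B=128$, $N=36$ and $\lambda=292$. The degrees in question are at most $k(294\cdot128k+1)\leq37633k^2$. So any $C\geq75266$ is suitable, in particular $C=300^2$.

Now assume that $\gamma_v(Ck^2)<2^k$. Proposition~\ref{prop:local}, with $n=C_2k^2$, and Proposition~\ref{prop:global} apply to every $\fp^j$. We have $K_t(q,N)\subseteq UK_t(q',N')$ for $q\geq q'$ and $N\geq N'$. Hence there are $q,N\in\NN$ such that
\begin{equation}\label{eq:kill}
K_t(q,N)v=0\quad\text{ for every $\fp^j$ and each of its coordinates $t$.}
\end{equation}
It remains to deduce polynomial growth from \eqref{eq:kill}. As in \cite{IS}, we do this by counting the monomials which cannot be reduced.

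The space $\fg$ is spanned by the following indexed family of homogeneous elements, which we call {\em letters}. We take a homogeneous basis of $\mathfrak f$, and all $\varphi_j(ha)$, where $h$ is a monomial in the coordinates of $\fp^j$ and $a$ belongs to a fixed homogeneous basis of the corresponding $V$. The {\em length} of a letter of degree $i$ is $\max(1,|i|)$. The {\em size} of $\varphi_j(ha)$ is the sum of the squares of the exponents of $h$, and letters from $\mathfrak f$ have size zero. A {\em word} is a product of letters. Its length and size are the sums of those of its letters.

For some constant $C_3$, the space $F^n$ lies in the span of the words of length at most $C_3n$. Permuting the letters of a word changes it by a combination of words with fewer letters and no greater length.

Call a word {\em reducible} if, for some $\fp^j$ and some coordinate $t$, it contains $q$ letters from $\fp^j$ in which the exponents $e_1,\dots,e_q$ of $t$ satisfy
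\begin{displaymath}
e_1\geq N\quad\text{ and }\quad e_{i+1}-e_i>N\ \text{ for }1\leq i<q.
\end{displaymath}
Let $P$ be such a word. Put $\mathbf r:=(1,2,\dots,q)$ and $\mathbf a:=(e_1,\dots,e_q)-N\mathbf r$. The entries of $\mathbf a$ are nonnegative and strictly increasing.

In the $q$ chosen letters replace the exponents of $t$ by $\mathbf a$, multiply the resulting tensor by $\Delta_t(q)^N$, and apply $\pi$. Then multiply on the left by the other letters of $P$. By \eqref{eq:kill}, the result kills $v$. It is a combination of words with the same length and the same number of letters as $P$. In these words the chosen exponents are $\mathbf a+\mathbf b$, where $\mathbf b$ is a sum of $N$ permutations of $\mathbf r$.

The term $\mathbf b=N\mathbf r$ has coefficient one and gives $P$, up to the order of the letters. For every other $\mathbf b$, the triangle inequality and the rearrangement inequality give
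\begin{displaymath}
|\mathbf b|\leq|N\mathbf r|\quad\text{ and }\quad(\mathbf a,\mathbf b)<(\mathbf a,N\mathbf r)
\end{displaymath}
for the standard scalar product. So $|\mathbf a+\mathbf b|^2<|\mathbf a+N\mathbf r|^2$, and all the other words have smaller size than $P$.

Fix a total order on the letters. By induction, first on the number of letters and then on the size, the space $F^nv$ lies in the span of the vectors $Pv$, where $P$ is ordered, is not reducible, and has length at most $C_3n$.

In such a word the exponents of any one coordinate take fewer than $q(N+1)$ values. Otherwise, taking every $(N+1)$-st value would show that the word is reducible. Hence the number of distinct letters in $P$ is bounded independently of $n$. Each letter occurs at most $C_3n$ times, and the number of letters of length at most $C_3n$ is bounded by a polynomial in $n$. So the number of these words is bounded by a polynomial in $n$. This proves Theorem~\ref{thm2}.\qed

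\begin{corollary}
For $\fg$ as in Theorem~\ref{thm2}, every finitely generated $\fg$-module of polynomial growth is a quotient of a finitely presented module of polynomial growth.
\end{corollary}

\begin{proof}
It is enough to treat a cyclic module $U(\fg)v$. Choose $k$ with $\gamma_v(Ck^2)<2^k$. Factor $U(\fg)$ by the left ideal generated by those elements of $F^{Ck^2}$ which kill $v$. Theorem~\ref{thm2} applies to the image of $1$ in this quotient.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s7}

Suppose first that $M$ does not have polynomial growth. Then neither does $U(\Vir)v$, for one of the generators $v$ of $M$. By Theorem~\ref{thm2}, $\gamma_v(300^2k^2)\geq2^k$ for all $k$, which gives the inequality in (b). By \cite[Theorem~1.2]{IS}, the quotient of $U_\theta$ by any nonzero two-sided ideal has polynomial growth. So $M$ is faithful over $U_\theta$.

Suppose now that $M$ has polynomial growth. For large $k$ each generator $v$ of $M$ satisfies the assumption of Theorem~\ref{thm2}. So \eqref{eq:kill} holds for all generators and for both copies of $\fn$, with $N=36$ and a common $q$. We combine these two families of relations.

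For Laurent polynomials in an ordered set of variables, define a linear map $\psi$ to $U(\Vir)$ by $\psi(t_1^{e_1}\cdots t_r^{e_r}):=\tl_{e_1}\cdots\tl_{e_r}$. Inverting all variables multiplies $D_t(q)^{36}$ by a Laurent monomial. Hence \eqref{eq:kill} provides $b\in\NN$ such that
\begin{equation}\label{eq:both}
\psi\big(D_t(q)^{36}\,t_1^{e_1}\cdots t_q^{e_q}\big)v=0\quad\text{ if all $e_i\geq b$ or all $e_i\leq-b$.}
\end{equation}
Define a linear map $\beta$ by $\beta(s^it^j):=[\tl_i,\tl_j]$. The defining relations of $\Vir$ give
\begin{equation}\label{eq:beta}
\begin{aligned}
\beta\big((t-s)s^it^j\big)&\equiv2\tl_{i+j+1}\pmod{\CC\tc},\\
\beta\big((t-s)^3s^it^j\big)&=-\tfrac12\delta_{i+j+3,0}\,\tc,\\
\beta\big((t-s)^4s^it^j\big)&=0.
\end{aligned}
\end{equation}
By the last formula, \eqref{eq:swap} holds for $\psi$ with fourth powers in place of squares.

Take $2q$ blocks of variables $s_i,t_i$, and let $R$ be the product of the differences over all pairs of variables from different blocks. Let $e\in\{1,3\}$, let $h$ be a Laurent monomial in $t_1,\dots,t_{2q}$, and for $n\in\NN$ put
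\begin{displaymath}
G:=R^{36}\,h\prod_{i=1}^{2q}(t_i-s_i)^e\,(t_i/s_i)^n .
\end{displaymath}
Apply $\beta$ in each block of $G$ and multiply the results. This gives an element $u\in U(\Vir)$. It is a signed sum of the values of $\psi$ on $G$ for the $2^{2q}$ ways to order the two variables in each block.

In any one of these orders, consider the $2q$ variables which come last in their blocks. Either at least $q$ of them are among the $t_i$, or at least $q$ are among the $s_i$. The factor $R^{36}$ allows us to move $q$ such variables to the end, and it is divisible by the $36$th power of their Vandermonde determinant. For large $n$, formula \eqref{eq:both} shows that every summand kills $v$. Thus $uv=0$.

We now compute $u$ from \eqref{eq:beta}. The substitution $s_i\mapsto t_i$ turns $R^{36}$ into $D^{144}$, where $D:=D_t(2q)$. For $e=3$, the element $u$ equals $(-\tc/2)^{2q}$ times the constant term of $(t_1\cdots t_{2q})^3D^{144}h$. This constant term is nonzero for a suitable $h$. So $\tc^{2q}$ kills all generators of $M$, and $\theta=0$. (Compare the way the central term is isolated in \cite{PT}.)

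For $e=1$, the image of $u$ in $U_0$ is $2^{2q}\psi(t_1\cdots t_{2q}D^{144}h)$. Hence the subspace
\begin{displaymath}
I:=\psi\big(D^{144}\,\CC[t_1^{\pm1},\dots,t_{2q}^{\pm1}]\big)\subseteq U_0
\end{displaymath}
kills all generators of $M$. It is nonzero by the PBW Theorem, because $D^{144}$ is a nonzero symmetric polynomial. In $U_0$ we have
\begin{displaymath}
[\tl_j,\psi(g)]=\psi\Big(\sum_i\big(t_i^{j+1}\partial_{t_i}-jt_i^j\big)g\Big),
\end{displaymath}
and $\sum_it_i^{j+1}\partial_{t_i}D$ is alternating, hence divisible by $D$. So $I$ is stable under the adjoint action, and therefore $IM=0$. This proves (a). The two alternatives clearly exclude each other, and the proof of Theorem~\ref{thm1} is complete.\qed
\vspace{2mm}

The exponent $\tfrac12$ in $\exp(n^{1/2})$ is optimal for every infinite dimensional algebra in Theorem~\ref{thm2}. If the dimensions of the graded components are bounded, the module $U(\fg)$ shows this. For Cartan types in at least two variables, induce the trivial module from the subalgebra of vector fields tangent to the $x_1$-axis. The quotient of $\fg$ by this subalgebra is infinite dimensional and has graded components of bounded dimension. So the growth of the induced module is superpolynomial and at most $\exp(O(\sqrt n))$. We have not tried to optimize the constant $300$, and we do not know its best value.

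\end{document}
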